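\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{leftmargin=2em,label=\textup{(\roman*)}}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Len}{\operatorname{length}}
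\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Bernstein's inequality via uniform growth]
{Bernstein's inequality for certain singular rings via uniform growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of a theorem of \`Alvarez Montaner, Hern\'andez,
Jeffries, N\'u\~nez-Betancourt, Teixeira, and Witt. It states that Bernstein's
inequality holds, and that holonomic $D$-modules such as localizations and local
cohomology modules have finite length, over invariant rings of finite groups in
characteristic zero and over strongly $F$-regular graded rings of finite
$F$-representation type. We deduce all of this from one lower bound on the growth
of cyclic modules. In prime characteristic the bound comes from counting direct
summands of Frobenius pushforwards.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
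\tableofcontents

\section{Introduction}

Let $R$ be a finitely generated commutative algebra over a field $\kk$, and write
$D=D_{R|\kk}$ for the ring of $\kk$-linear differential operators on $R$. For a
polynomial ring in characteristic zero, Bernstein \cite{Ber} showed that no nonzero
$D$-module has dimension below $\dim(R)$. The finitely generated modules that attain
this bound, the \emph{holonomic} ones, have finite length. A short proof of the
inequality is due to Joseph (see \cite[Theorem~9.4.2]{Cou}). Bavula \cite{Bav}
extended the theory to polynomial rings in prime characteristic, and Lyubeznik
\cite{Lyu} gave a treatment that does not depend on the characteristic.

Over a singular ring the inequality can fail: the residue field of $\kk[x,y]/(xy)$ at
the origin is a $D$-module. \`Alvarez Montaner, Hern\'andez, Jeffries,
N\'u\~nez-Betancourt, Teixeira, and Witt found two classes of singular rings for
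which it holds. Our purpose is to give a simpler proof of their main theorem.

\begin{theoremx}[{\cite{AHJNTW}}]\label{thmA}
Let $R$ be a $\kk$-algebra of dimension $d$. Assume that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\kk$ has characteristic zero and $R=S^G$, where $G$ is a finite group acting on
a polynomial ring $S$ over $\kk$, or
\item $\kk$ is perfect of characteristic $p>0$, and $R$ is finitely generated, graded,
strongly $F$-regular, and of finite $F$-representation type \textup(FFRT\textup).
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item Every filtration on a nonzero $D$-module has dimension at least $d$.
\item A $D$-module that has a filtration of dimension $d$ and finite multiplicity has
finite length.
\item For $f\in R$ and an ideal $I\subseteq R$, the $D$-modules $R_f$ and $H^j_I(R)$
have finite length. When nonzero, they have dimension $d$ and finite multiplicity.
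\end{enumerate}
\end{theoremx}

As in \cite{AHJNTW}, filtrations on modules are compatible with a generalized
Bernstein filtration $\cB^\bullet$ on $D$; the definitions are recalled in
Section~\ref{sec:filt}. In case (a) this presupposes that the action preserves
degrees, and Remark~\ref{rem:nonlinear} removes that restriction. Parts (i) and (ii)
hold for both left and right modules. We obtain Theorem~\ref{thmA} from the following
estimate.

\begin{theoremx}[See Theorems~\ref{thm:zero} and~\ref{thm:p}]\label{thmB}
For $R$ as in Theorem~\ref{thmA}, there is a constant $c>0$ such that every nonzero
element $z$ of every $D$-module satisfies $\dim_\kk \cB^i z\ge c\,i^d$ for $i\gg0$.
\end{theoremx}

In case (b) the idea is as follows. Let $q=p^e$, and decompose $R$ as an $R^q$-module.
The projections onto the summands are differential operators with sum $1$, so one of
them does not kill $z$. Its image occurs in $R$ with multiplicity at least a constant
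times $q^d$. The operators that move this image onto its various copies send $z$ to
linearly independent elements, and they lie in $\cB^{Kq}$ for a constant $K$. In case
(a) we extend scalars to the Weyl algebra, which multiplies the growth of $z$ by at
most a constant, and apply Joseph's argument there.

The proof in \cite{AHJNTW} uses Bavula's criterion \cite[Theorem~3.1]{Bav}, as does
the later work of Jeffries and Lieberman \cite{JL} on other rings in characteristic
zero. That route requires $D$ to be linearly simple, with dimension $2d$ and positive
finite multiplicity. In \cite{AHJNTW} these properties are derived from the positivity
of the differential signature \cite{BJNB}, the Shephard--Todd theorem, a lifting
theorem for operators on $S^G$, a uniform bound on splitting ideals \cite{PT}, and the
Krull--Schmidt theorem together with a description of the maximal homogeneous ideals
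of $\End_{R^q}(R)$. Our proof of Theorem~\ref{thmA} uses neither these results nor
those properties of $D$. Besides basic facts on differential operators, it needs only
the growth of Hilbert functions, Noether's finiteness theorem, and the fact that $R$
has rank $q^d$ over $R^q$. The proof ends with Section~\ref{sec:p}. In
Section~\ref{sec:balg} we recover the above properties of $D$ as a complement.

Several of our ingredients come from earlier work. The passage from a uniform lower
bound to finite length is the one used for polynomial rings in \cite{Bav,Lyu}, and the
filtration on $R_f$ goes back to Bernstein; compare \cite[Lemma~4.5]{AHJNTW}. The count
of summands in Lemma~\ref{lem:count} is a weak form of a result of Smith and Van den
Bergh \cite[\S3.3]{SVdB}, who also used these summands to prove that $D$ is simple.
For a polynomial ring, the operators in the proof of Theorem~\ref{thm:p} are the
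matrix units familiar from Frobenius descent. The step that we believe to be new is
their use, one summand type at a time, to bound the growth of $D$-modules over a
singular ring.

In characteristic zero our argument streamlines known ones. Bavula and Hinchcliffe
\cite{BH} and Futorny and Schwarz \cite{FS} obtain Bernstein's inequality for invariant
rings of the Weyl algebra through a Morita equivalence with the skew group ring; see
also \cite[\S3]{dSS}. In \cite{FS} this is transferred to $D$, for $\kk$ algebraically
closed, by means of the Shephard--Todd and lifting theorems. Growth estimates for
tensor products like the one we use appear in the proofs of \cite[Theorem~1.7]{BH} and
\cite[Theorem~5.9]{AHJNTW}. We observe that such an estimate suffices by itself, with
no Morita equivalence and no description of $D$.

\section{Differential operators and filtrations}\label{sec:filt}

In this section we fix notation and bound the growth of localizations from above.
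A product of subspaces always means the span of the products of their elements.
Theorem~\ref{thmA} is trivial for $R=\kk$, so we may work in the following setting.

\begin{setup}\label{setup}
Let $R=\bigoplus_{j\ge0}R_j$ be a graded domain of dimension $d\ge1$ with $R_0=\kk$,
generated over $\kk$ by homogeneous elements $x_1,\dots,x_n$ of positive degrees at
most $w$. Put $R_{\le j}=R_0\oplus\dots\oplus R_j$; its dimension is asymptotic to a
positive multiple of $j^d$. Fix a real number $a>w$.
\end{setup}

\subsection{Generalized Bernstein filtrations}

A $\kk$-linear map $\delta\colon R\to R$ is a differential operator of order at most
$m$ if all its $(m+1)$-fold commutators with elements of $R$ vanish. It is enough to
test this on the generators $x_t$. The ring $D$ is graded by the degrees of
homogeneous maps. We say that an operator $\delta$, homogeneous or not, has
\emph{degree at most $i$} if $\delta(R_{\le j})\subseteq R_{\le j+i}$ for all $j$.

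\begin{lemma}\label{lem:order}
An operator of order at most $m$ that kills every product of at most $m$ of the
generators $x_t$ is zero. Hence $\deg(\delta)\ge-w\ord(\delta)$ for every nonzero
homogeneous $\delta\in D$.
\end{lemma}

\begin{proof}
If $\delta$ kills these products, then each $[\delta,x_t]$ is zero: this is clear for
$m=0$, and follows by induction for $m>0$. So $\delta$ is $R$-linear, and
$\delta(1)=0$. For the second claim, a nonzero homogeneous $\delta$ is nonzero on some
homogeneous element of degree at most $w\ord(\delta)$, and its value there has
nonnegative degree.
\end{proof}

The \emph{generalized Bernstein filtration} of slope $a$
\cite[Definition~4.15]{AHJNTW} is given by
\[
\cB^i=\operatorname{span}_\kk\{\delta\in D\text{ homogeneous}\mid
\deg(\delta)+a\ord(\delta)\le i\}.
\]
It is exhaustive, and $\cB^i\cB^j\subseteq\cB^{i+j}$. Fix an integer $C\ge1/(a-w)$.
By Lemma~\ref{lem:order},
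\begin{equation}\label{eq:bounds}
\text{every $\delta\in\cB^i$ has order at most $Ci$ and degree at most $i$.}
\end{equation}
The same lemma then shows that restriction is an injection
\begin{equation}\label{eq:embed}
\cB^i\hookrightarrow\Hom_\kk\big(R_{\le wCi},R_{\le(wC+1)i}\big),
\end{equation}
so $\cB^i$ is finite dimensional and $\cB^0=\kk$.

\begin{definition}
A \emph{filtration} on a left $D$-module $M$ is a chain
$\cF^0\subseteq\cF^1\subseteq\cdots$ of finite-dimensional subspaces with union $M$
such that $\cB^i\cF^j\subseteq\cF^{i+j}$. Its \emph{dimension} $\theta$ is the infimum
of the $t\ge0$ with $\dim_\kk\cF^i=O(i^t)$. When $\theta$ is finite, its
\emph{multiplicity} is $\limsup_i\dim_\kk\cF^i/i^\theta$. Right modules are treated
symmetrically.
\end{definition}

If $M$ is generated by $z_1,\dots,z_s$, then the dimension and multiplicity of $M$ are
those of the filtration $\cB^iz_1+\dots+\cB^iz_s$. Up to a shift of the index, this
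filtration is contained in any other, so the choice of generators does not matter.

\subsection{Localizations}

Recall that the action of $D$ on $R$ extends to $R_f$, with $R\subseteq D$ acting by
multiplication, and that the \v{C}ech complex computing $H^j_I(R)$ is a complex of
$D$-modules.

\begin{lemma}\label{lem:loc}
For every nonzero $f\in R$, the $D$-module $R_f$ has a filtration $\cF^\bullet$ with
$\dim_\kk\cF^j=O(j^d)$.
\end{lemma}

\begin{proof}
Say $f\in R_{\le h}$. We claim that if $\delta$ has order at most $m$ and degree at
most $i$, then
\[
\delta\big(f^{-j}R_{\le t}\big)\subseteq f^{-j-m}R_{\le t+i+mh}
\qquad\text{for all } j,t\ge0.
\]
This is clear if $j=0$ or $m=0$. Otherwise, for $r\in R_{\le t}$ write
\[
f\,\delta(f^{-j}r)=\delta(f^{-j+1}r)-[\delta,f](f^{-j}r).
\]
The operator $[\delta,f]$ has order at most $m-1$ and degree at most $i+h$. By
induction on $j+m$, both terms on the right lie in $f^{-j-m+1}R_{\le t+i+mh}$, which
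proves the claim.

Put $\cF^j=f^{-Cj}R_{\le(Ch+1)j}$. These spaces ascend, exhaust $R_f$, and have
dimension $O(j^d)$. The claim and \eqref{eq:bounds} give
$\cB^i\cF^j\subseteq\cF^{i+j}$.
\end{proof}

\section{Uniform growth and holonomic modules}

We now reduce Theorem~\ref{thmA} to Theorem~\ref{thmB}.

\begin{definition}
The ring $R$ has \emph{uniform growth}, with constant $c>0$, if for every nonzero
element $z$ of a left $D$-module we have $\dim_\kk\cB^iz\ge c\,i^d$ for $i\gg0$, and
the same holds for $z\cB^i$ in right modules.
\end{definition}

\begin{proposition}\label{prop:reduce}
If $R$ has uniform growth with constant $c$, then every $D$-module $M$ with a
filtration $\cF^\bullet$ satisfies
\begin{equation}\label{eq:length}
c\cdot\Len_D(M)\le\liminf_{i\to\infty}\frac{\dim_\kk\cF^i}{i^d},
\end{equation}
and conclusions \textup{(i)--(iii)} of Theorem~\ref{thmA} hold for $R$.
\end{proposition}

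\begin{proof}
Let $M_0\subsetneq\dots\subsetneq M_t$ be submodules of $M$. Pick
$z_s\in M_s\smallsetminus M_{s-1}$ for $1\le s\le t$, and pick $j$ such that $\cF^j$
contains all the $z_s$. The space $(\cF^{i+j}\cap M_s)/(\cF^{i+j}\cap M_{s-1})$ embeds
in $M_s/M_{s-1}$, where it contains $\cB^i\overline{z_s}$. Adding dimensions over $s$
gives $\dim_\kk\cF^{i+j}\ge t\,c\,i^d$ for $i\gg0$. This proves \eqref{eq:length}, and
the argument for right modules is the same.

Part (ii) is immediate from \eqref{eq:length}. So is part (i), because a nonzero
module has length at least one. The modules in (iii) are subquotients of finite direct
sums of localizations $R_f$, so they inherit filtrations of growth $O(i^d)$ from
Lemma~\ref{lem:loc}. By \eqref{eq:length} they have finite length. In particular they
are finitely generated, and the filtration defined by a finite generating set also has
growth $O(i^d)$. For a nonzero module, this filtration has dimension exactly $d$ by
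(i), and therefore finite multiplicity.
\end{proof}

\section{Invariants of finite groups in characteristic zero}\label{sec:zero}

In this section we prove Theorem~\ref{thmB} in case (a).

\begin{setup}\label{setup:zero}
Let $\kk$ have characteristic zero, and let $S=\kk[y_1,\dots,y_d]$ with variables of
positive degrees. Let $G$ be a finite group of degree-preserving $\kk$-algebra
automorphisms of $S$, and let $R=S^G$. Write $A=D_{S|\kk}$ for the Weyl algebra, and
$\cA^i$ for the span of the monomials $y^\alpha\partial^\beta$ with
$|\alpha|+|\beta|\le i$. Thus $\cA^i=(\cA^1)^i$ and $\dim_\kk\cA^i=\binom{i+2d}{2d}$.
\end{setup}

We include Joseph's argument for completeness.

\begin{lemma}\label{lem:weyl}
If $0\ne\delta\in\cA^i$, then $1\in\cA^i\delta\cA^i$. Consequently, every nonzero
element $u$ of a left $A$-module satisfies $\dim_\kk\cA^{2i}u\ge i^d/\sqrt{(2d)!}$.
\end{lemma}

\begin{proof}
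If $\delta$ is not a scalar, then its commutator with some $y_t$ or $\partial_t$ is a
nonzero element of $\cA^{i-1}\cap\cA^1\delta\cA^1$. The first claim follows by
induction. It shows that $\delta$ cannot kill $\cA^iu$. So $\cA^i$ embeds in
$\Hom_\kk(\cA^iu,\cA^{2i}u)$, and
$(\dim_\kk\cA^{2i}u)^2\ge\binom{i+2d}{2d}\ge i^{2d}/(2d)!$.
\end{proof}

\begin{theorem}\label{thm:zero}
In Setup~\ref{setup:zero}, the ring $R$ has uniform growth.
\end{theorem}

\begin{proof}
The group $G$ acts on $A$ by conjugation, preserving orders. Averaging over $G$ gives
a map of $A^G$-bimodules $\rho\colon A\to A^G$ with $\rho(1)=1$.

The associated graded ring $\gr A$ of the order filtration is a polynomial ring in
$2d$ variables, so by Noether's theorem it is a finite module over $(\gr A)^G$. By
averaging, each homogeneous element of $(\gr A)^G$ lifts to $A^G$. Lifting homogeneous
module generators of $\gr A$ and inducting on the order, we get a finite-dimensional
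subspace $\Gamma\subseteq A$ with $1\in\Gamma$ and $A=\Gamma A^G$. As $\cA^1\Gamma$ is
finite dimensional, it lies in $\Gamma V$ for some finite-dimensional
$V\subseteq A^G$. Iterating this inclusion gives
\begin{equation}\label{eq:gamma}
\cA^i\subseteq\Gamma V^i\qquad\text{for all } i.
\end{equation}
Invariant operators preserve $R$, so restriction is a ring homomorphism $A^G\to D$.
Choose $K\ge1$ such that it maps $V$ into $\cB^K$.

Let $z$ be a nonzero element of a left $D$-module $M$. The element $u=1\otimes z$ of
the $A$-module $A\otimes_{A^G}M$ is nonzero, since the map
$\delta\otimes m\mapsto\rho(\delta)m$ sends it to $z$. By \eqref{eq:gamma}, the space
$\cA^{2i}u$ lies in the image of $\Gamma\otimes_\kk\cB^{2Ki}z$. Lemma~\ref{lem:weyl}
now gives
\[
\dim_\kk\cB^{2Ki}z\ge\varepsilon\,i^d,\qquad\text{where }
\varepsilon=\frac{1}{\sqrt{(2d)!}\,\dim_\kk\Gamma}.
\]
For $j\ge2K$, take $i=\lfloor j/(2K)\rfloor\ge j/(4K)$ to get
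$\dim_\kk\cB^jz\ge\varepsilon(4K)^{-d}j^d$. For right modules, reverse all products
here and in Lemma~\ref{lem:weyl}.
\end{proof}

With Proposition~\ref{prop:reduce}, this proves Theorem~\ref{thmA} in case (a).

\begin{remark}\label{rem:nonlinear}
Suppose that $G$ is any finite group of $\kk$-algebra automorphisms of $S$, so that
$R=S^G$ need not be graded. Choose algebra generators $x_1,\dots,x_n$ of $R$, and let
$R_{\le j}$ be the span of the products of at most $j$ of them; its dimension is
$O(j^d)$. Let $\cB^i$ consist of the operators of order at most $i$ and degree at most
$i$. These spaces satisfy $\cB^i\cB^j\subseteq\cB^{i+j}$ and \eqref{eq:bounds}, and
they are finite dimensional by the first claim of Lemma~\ref{lem:order}. They exhaust
$D$, by induction on the order: if $\delta(1)\in R_{\le i}$ and every $[\delta,x_t]$
has degree at most $i$, then the identity
$\delta(x_tr)=x_t\delta(r)+[\delta,x_t](r)$ shows that $\delta$ has degree at most $i$.
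The proofs of Lemma~\ref{lem:loc}, Proposition~\ref{prop:reduce}, and
Theorem~\ref{thm:zero} apply unchanged to this filtration.
\end{remark}

\section{Strongly $F$-regular graded algebras with FFRT}\label{sec:p}

We turn to case (b). Let $\kk$ be perfect of characteristic $p>0$. For a $\QQ$-graded
$R$-module $M$, let $F^e_*M$ denote $M$ with $r\in R$ acting as $r^{p^e}$ and with
degrees divided by $p^e$. The module $F^e_*R$ is finitely generated of rank $p^{ed}$.
A \emph{copy} of $M$ is a graded module isomorphic to $M$ up to a rational shift of
degrees. All direct summands below are graded, and homogeneous maps may have any
degree.

\begin{setup}\label{setup:p}
Let $R$ be as in Setup~\ref{setup}, with $\kk$ perfect of characteristic $p$, and
assume the following.
\begin{enumerate}
\item $R$ is \emph{strongly $F$-regular}: for each nonzero $g\in R$ and all $e\gg0$,
some $R$-linear map $\varphi\colon F^e_*R\to R$ has $\varphi(g)=1$.
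\item $R$ has \emph{FFRT}: there are finitely generated $\QQ$-graded modules
$M_1,\dots,M_\ell$ such that $F^e_*R$ is a finite direct sum of copies of them for
every $e\ge0$.
\end{enumerate}
If $g$ is homogeneous in (i), we may replace $\varphi$ by one of its homogeneous
components. In (ii) we discard any $M_j$ that is zero or never occurs.
\end{setup}

\begin{lemma}\label{lem:level}
Let $q=p^e$ and $K=\lceil(a+w)n\rceil$. Then $\End_R(F^e_*R)=\End_{R^q}(R)$ is a
subring of $D$. If $\alpha$ and $\beta$ are nonzero homogeneous elements of this
subring with $\deg(\alpha)+\deg(\beta)\le0$, then both lie in $\cB^{Kq}$.
\end{lemma}

\begin{proof}
An $R^q$-linear map is $\kk$-linear, as $\kk$ is perfect. The $n$ operations
$[-,x_t]$ on $\End_{R^q}(R)$ commute, and their $q$-th powers are $[-,x_t^q]=0$. So
any product of $nq$ of them vanishes, and every $R^q$-linear map is a differential
operator of order less than $nq$. By Lemma~\ref{lem:order}, the degrees of $\alpha$
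and $\beta$ in $D$ are at least $-wnq$. Their sum is at most zero, so each is at most
$wnq$.
\end{proof}

\begin{lemma}[{cf.~\cite[\S3.3]{SVdB}}]\label{lem:count}
There is $\varepsilon>0$ such that, for all $e\gg0$ and each $j$, the module $F^e_*R$
has a summand that is a direct sum of at least $\varepsilon p^{ed}$ copies of $M_j$.
\end{lemma}

\begin{proof}
After a shift, each $M_j$ is a summand of some $F^{e_j}_*R$. Pick a nonzero
homogeneous $g_j\in M_j$. For $b\gg0$ the following hold for every $j$.
\begin{enumerate}
\item $F^b_*M_j$ has a copy of $R$ as a summand. Indeed, some homogeneous map
$F^{b+e_j}_*R\to R$ sends $g_j$ to $1$, and its restriction to $F^b_*M_j$ is a split
surjection.
\item $F^b_*R$ has a copy of $M_j$ as a summand. Indeed, strong $F$-regularity with
$g=1$ makes $R$ a summand of $F^{b-e_j}_*R$, so $F^{e_j}_*R$ is a summand of $F^b_*R$.
\end{enumerate}
Fix such a $b$. Then $F^{2b}_*M_t$ has a copy of $M_j$ as a summand, for all $t$ and
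$j$. Let $r$ be the largest rank of the $M_t$. For $e\ge2b$, comparing ranks shows
that $F^{e-2b}_*R$ is a direct sum of at least $p^{(e-2b)d}/r$ copies of the modules
$M_t$. Applying $F^{2b}_*$ proves the lemma with $\varepsilon=p^{-2bd}/r$.
\end{proof}

\begin{theorem}\label{thm:p}
In Setup~\ref{setup:p}, the ring $R$ has uniform growth.
\end{theorem}

\begin{proof}
Let $z$ be a nonzero element of a left $D$-module, and let $q=p^e$ with $e\gg0$.
Decompose $F^e_*R$ into copies of the $M_j$. The projections onto the summands are
elements of $D$ with sum $1$, so one of them, say $\pi$, has $\pi z\ne0$. Let $P$ be
its image. Lemma~\ref{lem:count} provides a second decomposition
\[
F^e_*R=P_1\oplus\dots\oplus P_N\oplus Q,\qquad N\ge\varepsilon q^d,
\]
and homogeneous isomorphisms $\theta_s\colon P\to P_s$. Let $\pi_s$ be the projection
onto $P_s$, and define homogeneous endomorphisms of $F^e_*R$ by
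$\alpha_s=\theta_s\pi$ and $\beta_s=\theta_s^{-1}\pi_s$. Then
\[
\beta_s\alpha_s=\pi\qquad\text{and}\qquad\beta_s\alpha_t=0\quad\text{for } s\ne t.
\]
Since $\pi$ has degree zero, Lemma~\ref{lem:level} puts all the $\alpha_s$ and
$\beta_s$ in $\cB^{Kq}$. The elements $\alpha_1z,\dots,\alpha_Nz$ are linearly
independent over $\kk$, because applying $\beta_s$ to a relation
$\sum_t\lambda_t\alpha_tz=0$ gives $\lambda_s\pi z=0$. Therefore
\[
\dim_\kk\cB^{Kq}z\ge\varepsilon q^d.
\]
For $i\gg0$, choose $q$ with $Kq\le i<Kpq$ to get
$\dim_\kk\cB^iz\ge\varepsilon(Kp)^{-d}i^d$. For a right module, choose $\pi$ with
$z\pi\ne0$ and use the elements $z\beta_1,\dots,z\beta_N$.
\end{proof}

With Proposition~\ref{prop:reduce}, this completes the proof of Theorem~\ref{thmA}.

\section{Bernstein algebras}\label{sec:balg}

Nothing above depends on this section. In \cite[Corollaries~5.6 and~6.10]{AHJNTW},
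Theorem~\ref{thmA} is reached by showing that $R$ is a \emph{Bernstein algebra}: the
filtration $\cB^\bullet$ has dimension $2d$ and positive finite multiplicity, and $D$
is \emph{linearly simple} in the sense of Proposition~\ref{prop:simple} below. We show
that these properties also follow quickly from what we have done. Throughout, $R$ is
as in Setup~\ref{setup:zero} or Setup~\ref{setup:p}.

\begin{proposition}
For $i\gg0$, the number $\dim_\kk\cB^i$ lies between two fixed positive multiples of
$i^{2d}$.
\end{proposition}

\begin{proof}
The upper bound follows from \eqref{eq:embed}. For the lower bound, apply uniform
growth to the projection $z\colon R\to R_0$, an element of the right $D$-module
$\Hom_\kk(R,\kk)$. We get $\delta_1,\dots,\delta_N\in\cB^i$, with $N\ge c\,i^d$, such
that the functionals $z\delta_s$ are linearly independent. Choose
$f_1,\dots,f_N\in R$ dual to them. Then $\det(\delta_s(f_t))$ has constant term $1$,
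so the $\delta_s$ are linearly independent over the domain $R$. Hence $\cB^{2i}$
contains the direct sum $\bigoplus_sR_{\le i}\,\delta_s$, of dimension
$N\dim_\kk R_{\le i}$.
\end{proof}

The next proof condenses those of \cite[Theorems~5.5 and~6.9]{AHJNTW}. In prime
characteristic, a dimension count replaces the use of \cite{PT}.

\begin{proposition}\label{prop:simple}
There is an integer $L$ such that $1\in\cB^{Li}\delta\cB^{Li}$ for all $i$ and all
nonzero $\delta\in\cB^i$.
\end{proposition}

\begin{proof}
We may assume $i\ge1$. The constants implicit in $O(i)$ below do not depend on
$\delta$. Let $m=\ord(\delta)\le Ci$. Some $m$-fold commutator of $\delta$ with the
generators $x_t$ is nonzero. It is an element of $R_{\le i+wm}$, and it lies in
$\cB^{wm}\delta\cB^{wm}$. So it suffices to treat the case $\delta=f\in R_{\le i}$.

\emph{Characteristic zero.} Keep the notation of the proof of Theorem~\ref{thm:zero},
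and note that $f\in\cA^i$. Fix $v$ larger than the orders of all elements of $\Gamma$.
The $v$-fold commutator of any $\gamma\in\Gamma$ with $f$ vanishes, and expanding it
shows that $f^v\Gamma\subseteq\cA^{O(i)}f$. By Lemma~\ref{lem:weyl} and
\eqref{eq:gamma},
\[
1\in\cA^{vi}f^v\cA^{vi}\subseteq\cA^{vi}f^v\Gamma V^{vi}
\subseteq\cA^{O(i)}fV^{vi}\subseteq\Gamma V^{O(i)}fV^{vi}.
\]
Applying $\rho$ and restricting to $R$ gives $1\in\cB^{O(i)}f\cB^{O(i)}$.

\emph{Characteristic $p$.} Let $g$ be the top homogeneous component of $f$, and let
$q=p^e$. The indecomposable module $R=F^0_*R$ is a copy of some $M_j$. So for
$e\ge2b$, with $b$ as in the proof of Lemma~\ref{lem:count}, the module $F^e_*R$ has a
free summand of rank at least $\varepsilon q^d$. Let $U$ be the $\kk$-span of a
homogeneous basis of this summand. Each nonzero element of $U$ is sent to $1$ by some
$R$-linear map $F^e_*R\to R$. In particular no basis element lies in the ideal
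$(x_1^q,\dots,x_n^q)$, so $U\subseteq R_{\le wnq}$.

The codimension of $gR\cap R_{\le wnq}$ in $R_{\le wnq}$ is a sum of $\deg(g)\le i$
values of the Hilbert function of $R$ in degrees at most $wnq$. It is thus at most
$C'iq^{d-1}$ for a constant $C'$. Take the least $e\ge2b$ with $\varepsilon q>C'i$.
Then $q=O(i)$, and $U$ contains a nonzero multiple of $g$. It follows that some
$R$-linear map $\varphi\colon F^e_*R\to R$ has $\varphi(g)=1$, and we may take it
homogeneous. It then kills all elements of degree less than $\deg(g)$, so
$\varphi(f)=1$ too.

Let $\iota\colon R\to F^e_*R$ be the $R$-linear map with $\iota(1)=1$. Then
$\varphi f\iota=\varphi g\iota$ is the identity of $R$. Apply $F^b_*$, and regard
$\iota$ and $\varphi$ as maps between $F^b_*R$ and $F^{e+b}_*R$. Decompose
$F^{e+b}_*R$ into copies of the $M_j$, and let $\pi$ be one of the projections. As
$F^b_*R$ has a copy of each $M_j$ as a summand, we can write $\pi=\sigma\tau$ with
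homogeneous maps $\tau\colon F^{e+b}_*R\to F^b_*R$ and
$\sigma\colon F^b_*R\to F^{e+b}_*R$. Then
\[
\pi=(\sigma\varphi)\,f\,(\iota\tau)=(\sigma\varphi)\,g\,(\iota\tau).
\]
The second expression shows that the degrees of $\sigma\varphi$ and $\iota\tau$ add up
to $-\deg(g)\le0$. By Lemma~\ref{lem:level}, both operators lie in $\cB^{Kp^bq}$.
Summing the first expression over all $\pi$ gives $1\in\cB^{O(i)}f\cB^{O(i)}$.
\end{proof}

\end{document}
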